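\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\chr}{char}

\title{The exact range of the skew Newton--Puiseux theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field, let $F=\bigcup_{n\ge1}k((x^{1/n}))$, and let $\sigma$ be a continuous automorphism of $F$ with $\sigma(k)=k$. We give a necessary and sufficient condition for all non-constant polynomials in $F[t,\sigma]$ to be products of linear factors. It depends only on $\sigma|_k$ and on the leading terms of the series $\sigma(x^q)$, and it holds in every characteristic. The criterion contains the skew Newton--Puiseux theorem of Paran and Vo, as well as the known existence of first-order factorizations for formal difference, $q$-difference and Mahler operators. We also answer a question of Paran and Vo by showing that no field is algebraically closed with respect to all of its automorphisms.
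\end{abstract}

\section{Introduction}

Let $\sigma$ be an automorphism of a field $E$, and let $E[t,\sigma]$ be the skew polynomial ring with $ta=\sigma(a)t$. The field $E$ is \textbf{algebraically closed with respect to $\sigma$}, or \textbf{$\sigma$-closed}, if all irreducible elements of $E[t,\sigma]$ have degree one. Such fields were investigated by Smith \cite{Sm77} and Aryapoor \cite{Ar22}. The oldest example with $\sigma\ne\id$ is Ore's \cite{Ore33}, namely $\bar\F_p$ with the Frobenius map. Paran and Vo \cite{PV23} proved that the field of complex Puiseux series is closed with respect to $x^q\mapsto\alpha^qx^q$ for every real $\alpha>0$, and observed that this fails for $\alpha=\sqrt{-1}$.

In this paper we determine exactly when such a theorem holds. Throughout, $k$ is an arbitrary field, $F=k((x^*))=\bigcup_{n\ge1}k((x^{1/n}))$, and $\sigma$ is an $x$-adically continuous automorphism of $F$ with $\sigma(k)=k$. There are a rational number $\lambda>0$ and a homomorphism $q\mapsto\alpha_q$ from $\Q$ to $k^\times$ such that
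$$\sigma(x^q)=\alpha_qx^{\lambda q}+\text{terms of higher order}\qquad(q\in\Q).$$
For $k$-linear $\sigma$ the answer is as follows.

\begin{theorem}\label{linear}
Suppose that $k$ is algebraically closed and $\sigma|_k=\id$. Then $F$ is $\sigma$-closed if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda\neq1$, and $\lambda$ or $1/\lambda$ is an integer;
\item[(ii)] $\lambda=1$, and $\alpha_1$ is not a root of unity;
\item[(iii)] $\lambda=1$, $\alpha_q=1$ for all $q$, and $\chr k=0$.
\end{enumerate}
\end{theorem}

In general, put $\tau=\sigma|_k$ and let $C$ be its fixed field. Let $[a]$ denote the class of $a\in k^\times$ in the group $P=k^\times/\{\tau(c)/c: c\in k^\times\}$, and define $\chi\colon\Q\to P$ by $\chi(q)=[\alpha_q]$. Up to isomorphism, the $C$-vector space
$$H(a)=k/(a\tau-1)k$$
depends only on $[a]$, since $c\cdot\bigl(a\frac{\tau(c)}{c}\tau-1\bigr)(y)=(a\tau-1)(cy)$. Let $S=\{[a]\in P: H(a)\ne0\}$. We call $s\in S$ \textbf{resonant} if it is one of the factors in a relation
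$$s_1s_2\cdots s_n=\chi(q),\qquad s_1,\dots,s_n\in S,\quad q>0,$$
where repetitions are allowed. Finally, let
$$\rho=\sum_{[a]\text{ resonant}}\dim_CH(a)\in\{0,1,2,\dots,\infty\}.$$
Our main result is:

\begin{theorem}\label{main}
The field $F$ is $\sigma$-closed if and only if $k$ is $\tau$-closed and one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda\ne1$, and $\lambda$ or $1/\lambda$ is an integer;
\item[(b)] $\lambda=1$ and $\rho=0$;
\item[(c)] $\lambda=1$, $\rho=1$, the resonant class lies in $\chi(\Q)$, the field $C$ is algebraically closed, and either $\chi$ is injective, or $\chi$ is trivial and $\chr k=0$.
\end{enumerate}
\end{theorem}

If $\tau=\id$, then $P=k^\times$, $S=\{1\}$ and $\dim_CH(1)=1$. Thus $\rho=1$ if $\alpha_1$ is a root of unity and $\rho=0$ otherwise, and Theorem \ref{linear} follows. The theorem of Paran and Vo is the case $k=\C$, $\sigma(x^q)=\alpha^qx^q$. They also ask, in \cite[\S4]{PV23}, whether some field is closed with respect to all of its automorphisms, and they expect that none is. We confirm this.

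\begin{theorem}\label{question}
Every field has an automorphism with respect to which it is not algebraically closed.
\end{theorem}

Apart from \cite{PV23}, the closest earlier work comes from the theory of functional equations. The formal factorization of $q$-difference operators goes back to Adams and to Birkhoff and Guenther; see Sauloy \cite[\S1.2]{Sa04}, and \cite{DV09,dSG20} for multipliers that are only assumed not to be roots of unity. Automorphisms tangent to the identity belong to the formal theory of difference equations; see Praagman \cite{Pr83} and Chen and Fahim \cite{CF98}. Mahler operators, for which $\sigma(x)=x^\lambda$ with $\lambda$ an integer, were factored by Roques \cite{Ro18}; see \cite{FP25} for other coefficient fields. We therefore regard the ``if'' part of Theorem \ref{linear} as essentially known. All these results are sufficient conditions for $k$-linear automorphisms. Our contribution is the converse, including positive characteristic, and both directions for an arbitrary action on the coefficients. There the answer is not simply inherited from $k$: the field $F$ may fail to be $\sigma$-closed even if $k$ is $\tau$-closed and algebraically closed of characteristic $0$, and $\sigma$ acts coefficientwise (Remark \ref{examples}).

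The proof uses a form of Hensel's lemma in which the obstructions to lifting are the arrows of a weighted graph. An irreducible polynomial of degree greater than one forces a cycle of positive weight, hence a resonance. Conversely, from a resonance we build a cyclic system of equations, whose solvability imposes strong restrictions. In characteristic $p$ a further obstruction comes from an Artin--Schreier extension.

Section \ref{prelim} collects basic facts on semilinear maps and Puiseux series, and \S\ref{sec:hensel} contains Hensel's lemma. We prove the two directions of Theorem \ref{main} in \S\ref{sec:suff} and \S\ref{sec:nec}. We end in \S\ref{sec:final} with examples and the proof of Theorem \ref{question}.

\section{Preliminaries}\label{prelim}

For the moment let $\sigma$ be an automorphism of any field $E$. Put $N_0(a)=1$ and $N_i(a)=a\,\sigma(a)\cdots\sigma^{i-1}(a)$. The polynomial $f=\sum f_it^i$ is right divisible by $t-a$ if and only if $\sum f_iN_i(a)=0$, and then $a$ is called a \textbf{$\sigma$-zero} of $f$; see \cite{LL88}. So $E$ is $\sigma$-closed if and only if every non-constant $f$ with $f_0\ne0$ has a $\sigma$-zero.

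A \textbf{$\sigma$-module} is a finite-dimensional $E$-vector space with a bijective $\sigma$-semilinear map $\Phi$. In a basis, $\Phi=A\sigma$ with $A\in GL_d(E)$, and a change of basis replaces $A$ by $G^{-1}A\sigma(G)$. A non-zero $\sigma$-module is \textbf{simple} if it has no proper non-zero $\Phi$-stable subspace. Multiplying $\Phi$ by an element of $E^\times$ does not change the stable subspaces. The next lemma is standard; compare \cite[Proposition 5.3]{MY26}.

\begin{lemma}\label{modules}
The field $E$ is $\sigma$-closed if and only if every non-zero $\sigma$-module has a stable line. In that case every $\sigma$-semilinear map of $E^d$, bijective or not, has an upper triangular matrix in some basis.
\end{lemma}

\begin{proof}
Let $R=E[t,\sigma]$, a principal ideal domain. A simple $\sigma$-module, with $t$ acting as $\Phi$, is isomorphic to $R/Rf$ for an irreducible $f$, and has dimension $\deg f$. Conversely, an irreducible $f$ of degree at least $2$ has $f_0\neq0$, so $R/Rf$ is a simple $\sigma$-module. This proves the first claim. The second follows by induction, since a non-bijective semilinear map has a stable line in its kernel.
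\end{proof}

\begin{lemma}\label{permanence}
If $E$ is $\sigma$-closed, then it is $\sigma^m$-closed for all $m\ne0$, and every finite extension of $E$ is closed with respect to any automorphism extending $\sigma$.
\end{lemma}

\begin{proof}
Since $\Phi$ and $\Phi^{-1}$ have the same stable lines, we may take $m>0$. Given $A\in GL_d(E)$, define a $\sigma$-module structure on $(E^d)^m$ by
$$\Phi(y_1,\dots,y_m)=(A\sigma(y_m),\sigma(y_1),\dots,\sigma(y_{m-1})).$$
If $y$ spans a stable line, then $y_1\ne0$, and the first component of $\Phi^m(y)$ shows that $A\sigma^m(y_1)\in Ey_1$. For the second claim, a module over a finite extension $E'$ is also a module over $E$, and a stable $E$-line spans a stable $E'$-line.
\end{proof}

We now return to $F$. Write $\ord$ for the $x$-adic order, $\frm=\{f:\ord f>0\}$, and $\bar f\in k$ for the constant term of a series with $\ord f\geq 0$. A congruence with no stated modulus is taken modulo $\frm$. Put $K_n=k((x^{1/n}))$ and $K=K_1$. By continuity $\sigma(\sum c_qx^q)=\sum\tau(c_q)\sigma(x^q)$, so $\ord\sigma(f)=\lambda\ord f$. In particular $\sigma^{-1}$ is continuous, with $1/\lambda$ in place of $\lambda$.

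\begin{lemma}\label{levels}
The only extension of $K$ of degree $n$ inside $F$ is $K_n$. Moreover, there is $n_0$ such that $\sigma(K_n)=k((x^{\lambda/n}))$ for all multiples $n$ of $n_0$.
\end{lemma}

\begin{proof}
Such an extension $E$ lies in some $K_N$. The minimal polynomial of $x^{1/N}$ over $E$ has degree $N/n$ and divides $T^N-x$. Its constant term is therefore $\zeta x^{1/n}$, where $\zeta\in K_N$ is a root of unity. Then $\zeta\in k$, so $x^{1/n}\in E$ and $E=K_n$.

Choose $n_0$ with $\sigma(x)\in k((x^{\lambda/n_0}))$. If $n_0\mid n$, then $k((x^{\lambda/n}))$ has degree $n$ over $\sigma(K)=k((\sigma(x)))$. Its preimage under $\sigma$ has degree $n$ over $K$, so it is $K_n$.
\end{proof}

Taking $x^{1/n}$ as the new variable, which we call \textbf{rescaling}, replaces $\chi(q)$ by $\chi(q/n)$ and affects none of the conditions in Theorem \ref{main}. We may thus assume from now on that
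\begin{equation}\label{normal}
\sigma(K_n)=k((x^{\lambda/n}))\quad\text{for all }n\ge1.
\end{equation}
By rescaling further, we can place any finitely many given series in $K$.

We shall use the following classical result. For $f=0$ it is the Newton--Puiseux theorem. For $f\neq0$ it is part of the theorem of Hukuhara, Turrittin and Levelt; see \cite{Le75} or \cite[Chapter 3]{vdPS03}.

\begin{theorem}\label{HTL}
Let $C$ be an algebraically closed field of characteristic $0$, let $f\in C((\xi))$ and let $B\in M_d(C((\xi)))$, $d\geq1$. Then for some $m\geq1$ there are $0\ne y\in C((\xi^{1/m}))^d$ and $\beta\in C((\xi^{1/m}))$ with $f\frac{dy}{d\xi}+By=\beta y$.
\end{theorem}

\section{A Hensel's lemma for semilinear maps}\label{sec:hensel}

In this section $\lambda=1$. Let $A\in M_d(k[[x]])$, and suppose that $\bar A$ is upper triangular with diagonal entries $a_1,\dots,a_d$, which may vanish. The \textbf{graph of $A$} has vertices $1,\dots,d$. For $i\ne j$ and an integer $n\ge0$, it has an arrow $i\to j$ of weight $n$ whenever
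$$\alpha_na_j\tau-a_i\colon k\to k\quad\text{is not surjective.}$$
This is a weighted version of the Ext-quiver of representation theory.

\begin{proposition}\label{Hensel}
Suppose that $d\ge2$ and that $A\sigma$ has no proper non-zero stable subspace in $K^d$. Then the graph of $A$ is strongly connected and has an arrow of positive weight.
\end{proposition}

For example, if $\tau=\id$, there is an arrow $i\to j$ of weight $n$ exactly when $a_i=\alpha_1^na_j$. Arrows of positive weight then correspond to the failure of the twisted coprimality condition in the Hensel's lemma of \cite[\S3]{PV23}. At the other extreme, suppose that all non-zero linear difference operators on $k$ are surjective, as is usually assumed for valued difference fields (see \cite{AvdD09}). Then there are no arrows between vertices with non-zero entries.

\begin{proof}
Suppose that the conclusion fails. We first arrange that, for some $0<e<d$, no arrow of positive weight leads from $\{1,\dots,e\}$ to $\{e+1,\dots,d\}$. If there are no arrows of positive weight, take $e=1$. Otherwise the graph is not strongly connected, so there is a proper non-empty set $J$ of vertices which no arrow leaves. Suppose that $j\notin J$ and $i=j+1\in J$, and let $v_j,v_i$ be the corresponding basis vectors. There is no arrow $i\to j$ of weight $0$, so we can solve $a_j\tau(y)-a_iy=-\bar A_{ji}$ in $k$. Replacing the pair $(v_j,v_i)$ by $(v_i+yv_j,v_j)$ keeps $\bar A$ upper triangular and interchanges $a_j$ and $a_i$. After finitely many such steps, $J=\{1,\dots,e\}$.

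Divide $A$ into blocks $A_{11},A_{12},A_{21},A_{22}$, with $A_{11}$ of size $e\times e$. The column space of $\binom IY$ is stable if
\begin{equation}\label{riccati}
A_{21}+A_{22}\sigma(Y)-YA_{11}-YA_{12}\sigma(Y)=0.
\end{equation}
Modulo $x$, this holds for $Y=0$. If $Y\equiv0$, $n\ge1$ and $Z$ has entries in $k$, then adding $Zx^n$ to $Y$ changes the left side by $T_n(Z)x^n$ modulo $x^{n+1}$, where
$$T_n(Z)=\alpha_n\bar A_{22}\tau(Z)-Z\bar A_{11}.$$
For $i\le e<j$, the $(j,i)$ entry of $T_n(Z)$ is $(\alpha_na_j\tau-a_i)(Z_{ji})$ plus terms involving only entries below or to the left of $Z_{ji}$. Hence $T_n$ is surjective, and \eqref{riccati} can be solved one power of $x$ at a time. This gives a stable subspace of dimension $e$, a contradiction.
\end{proof}

\section{Proof of sufficiency}\label{sec:suff}

In this section $k$ is $\tau$-closed. We prove that each of (a), (b), (c) makes $F$ $\sigma$-closed. Case (a) follows from the usual argument for Mahler operators.

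\begin{proposition}\label{mahler}
If (a) holds, then $F$ is $\sigma$-closed.
\end{proposition}

\begin{proof}
By Lemma \ref{permanence} we may assume that $\lambda\ge2$ is an integer, so $\sigma(K_n)\subseteq K_n$ for all $n$. Let $f=1+\sum_{i\ge1}f_it^i$ be non-constant. The order of $g_i=f_iN_i(x^r)$ is $\ord f_i+r(1+\lambda+\dots+\lambda^{i-1})$. Choose $r\in\Q$ such that the least of these orders is $0$. The non-constant polynomial $1+\sum\bar g_it^i$ has a $\tau$-zero $c\in k^\times$. If $K_n$ contains all $g_i$, then
$$y\longmapsto-\sum_{i\ge1}g_iN_i(c)\sigma^i(y)$$
maps the complete set $1+(\frm\cap K_n)$ to itself. It is a contraction because $\lambda>1$, so it has a fixed point $y$. Since $N_i(\sigma(y)/y)=\sigma^i(y)/y$, the element $cx^r\sigma(y)/y$ is a $\sigma$-zero of $f$.
\end{proof}

For the rest of the section, $\lambda=1$.

\begin{lemma}\label{simple}
Suppose that there is a simple $\sigma$-module of dimension $d\ge2$ over $F$. Then $\rho\geq 1$. If all resonant classes lie in $\chi(\Q)$, then after rescaling there is such a module with matrix $A\in GL_d(k[[x]])$, where $\bar A$ is upper triangular and the classes of its diagonal entries lie in $\chi(\Q)$.
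\end{lemma}

\begin{proof}
For a non-zero vector $v$ of the module, $v,\Phi v,\dots,\Phi^{d-1}v$ is a basis, and $\Phi^dv=\sum_{i<d}f_i\Phi^iv$ with $f_0\neq0$. Replacing $\Phi$ by $x^r\Phi$ adds $(d-i)r$ to $\ord f_i$. We may therefore assume that $\min_i\ord f_i=0$ and, after rescaling, that all $f_i$ lie in $k[[x]]$. The matrix $A$ of $\Phi$ then has entries in $k[[x]]$, and $(\bar A\tau)^d\ne0$. By Lemma \ref{modules}, a change of basis over $k$ makes $\bar A$ upper triangular. Its diagonal entries $a_1,\dots,a_d$ are not all zero.

Now apply Proposition \ref{Hensel}. No arrow joins a vertex with $a_i=0$ and a vertex with $a_j\ne0$, so all $a_i$ are non-zero. Label an arrow $i\to j$ of weight $n$ by $\chi(n)[a_j/a_i]\in S$. The product of the labels along a closed path of total weight $q$ is $\chi(q)$. By strong connectedness, every arrow lies on a closed path through an arrow of positive weight. So all labels are resonant, and $\rho\ge1$. If all labels lie in $\chi(\Q)$, then so do all $[a_j/a_1]$, and we replace $\Phi$ by $a_1^{-1}\Phi$.
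\end{proof}

This settles case (b). In case (c), it remains to find a stable line in a module as in Lemma \ref{simple}. Choose any $r_i\in\Q$ with $[a_i]=\chi(r_i)$. After multiplying the basis vectors by constants, $a_i=\alpha_{r_i}$. Next multiply the $i$-th basis vector by $x^{-r_i}$. The new matrix $A'$ has entries $x^{r_i}A_{ij}\sigma(x^{-r_j})$. As $\ord A_{ij}\geq0$ for $i<j$ and $\ord A_{ij}\geq1$ for $i>j$, we obtain
\begin{equation}\label{shear}
\ord\,(A'-I)_{ij}>\omega_i-\omega_j\quad\text{for all }i,j,\qquad\text{where }\omega_i=r_i+i/d.
\end{equation}

\begin{proposition}\label{injective}
If (c) holds with $\chi$ injective, then $F$ is $\sigma$-closed.
\end{proposition}

\begin{proof}
Let $s=\chi(w)$ be the resonant class. All factors in a resonance relation equal $s$, so $s^n=\chi(q)$ for some $n,q>0$, and thus $w>0$. If $\chi(q)\in S$ for some $q\in\Q$, then $\chi(q)s^n=\chi(q+nw)$ with $n$ large shows that $\chi(q)$ is resonant, so $q=w$. Therefore $\alpha_q\tau-1$ is surjective for $q\ne w$, while $k=(\alpha_w\tau-1)k+Ch$ for some $h\in k$.

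Choose $n$ such that $A'$ has entries in $K_n$, and $w$ and all $\omega_i$ lie in $\frac1n\Z$. On $M_d(K_n)$ put
$$\wt X=\min_{i,j}\,(\ord X_{ij}-\omega_i+\omega_j).$$
Then $\wt(XY)\ge\wt X+\wt Y$, $\wt\sigma(X)=\wt X$, and $\wt(A'-I)>0$ by \eqref{shear}. We construct $G\in M_d(K_n)$ and $B\in M_d(C)$ with $\wt(G-I)>0$ and $\wt(x^wB)>0$ for which
$$R=A'\sigma(G)-G(I+hx^wB)$$
vanishes. Start with $G=I$ and $B=0$. Suppose that $\wt R=r>0$. For each $(i,j)$ put $q=r+\omega_i-\omega_j$, and write the coefficient of $x^q$ in $R_{ij}$ as $hb-(\alpha_q\tau-1)(y)$, where $y\in k$, $b\in C$, and $b=0$ unless $q=w$. Add $yx^q$ to $G_{ij}$ and $b$ to $B_{ij}$. Up to terms of weight greater than $r$, this changes $R_{ij}$ by $\bigl((\alpha_q\tau-1)(y)-hb\bigr)x^q$. So now $\wt R\ge r+\frac1n$. The process converges, and each entry of $B$ is changed at most once.

The limit $G$ is invertible. Since $C$ is algebraically closed, $B$ has an eigenvector $v\in C^d$, and $Gv$ spans a line stable under $A'\sigma$.
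\end{proof}

\begin{proposition}\label{trivial}
If (c) holds with $\chi$ trivial and $\chr k=0$, then $F$ is $\sigma$-closed.
\end{proposition}

\begin{proof}
The resonant class is $1$, so $k=(\tau-1)k+Ch$ for some $h$. We may take $r_i=-i/d$ in \eqref{shear}. Then, after rescaling, $A'\in I+xM_d(k[[x]])$. We shall express $A'\sigma$ through the exponential of a differential operator defined over $C$. For a uniformizer $\xi$ of a field $k((\xi))$, let $\tau_\xi$ denote the coefficientwise action of $\tau$ on series in $\xi$.

\emph{Step 1: the automorphism.} For $f\in X^2C[[X]]$ put $E_f=\exp(hf\frac d{dX})(X)\in X+X^2k[[X]]$. We claim that $\sigma(\xi)=E_f(\xi)$ for some $f$ and some uniformizer $\xi$ of $K$. Since $\chi(1)=1$, this holds modulo $x^2$ for $f=0$ and a suitable $\xi\in k^\times x$. Suppose that $\sigma(\xi)-E_f(\xi)\equiv a\xi^n\pmod{x^{n+1}}$ with $n\ge2$. Write $a=hb-(\tau-1)(y)$ with $b\in C$, and replace $\xi$ by $\xi+y\xi^n$ and $f$ by $f+bX^n$. Modulo $x^{n+1}$, this adds $\tau(y)\xi^n$ to $\sigma(\xi)$ and $(y+hb)\xi^n$ to $E_f(\xi)$, which removes the error. The claim follows in the limit. With $\delta=f(\xi)\frac d{d\xi}$, we get $\sigma=\exp(h\delta)\circ\tau_\xi$ on $K$, as both sides are continuous automorphisms that agree on $k$ and on $\xi$.

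\emph{Step 2: the module.} For $B\in\xi M_d(C[[\xi]])$, the operator $\nabla=\delta+B$ on $K^d$ raises orders by at least $1$. By the Leibniz rule, $\exp(h\nabla)\circ\tau_\xi$ is $\sigma$-semilinear. Let $A_B\equiv I$ be its matrix. For $n\geq 1$, adding $Y\xi^n$ to a matrix $G\equiv I$ and $B'\xi^n$ to $B$ changes $A'\sigma(G)-GA_B$ by
$$\bigl((\tau-1)(Y)-hB'\bigr)\xi^n\pmod{\xi^{n+1}}.$$
Here $Y\in M_d(k)$ and $B'\in M_d(C)$ are arbitrary, so successive approximation gives $G\equiv I$ and $B$ with $A'\sigma(G)=GA_B$. It suffices to find a line stable under $A_B\sigma$.

\emph{Step 3: the line.} Let $m$ and $y$ be given by Theorem \ref{HTL} for $f$ and $B$. Since $\chi(1/m)=1$, there is $\eta_0\in k^\times x^{1/m}$ with $\sigma(\eta_0)/\eta_0\equiv1$. The constant term of $\xi/\eta_0^m\in K$ lies in $C^\times$, so $\xi/\eta_0^m$ has an $m$-th root in $K$ with constant term in $C$. Thus there is $\eta\in K_m$ with $\eta^m=\xi$ and $\sigma(\eta)/\eta\equiv1$. We identify $\xi^{1/m}$ with $\eta$, and extend $\delta$ and $\nabla$ to $K_m=k((\eta))$, where they still raise orders by at least $1$.

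The automorphisms $\sigma$ and $\exp(h\delta)\circ\tau_\eta$ of $K_m$ agree on $K$, and they send $\eta$ to $m$-th roots of $\sigma(\xi)$ with the same leading term. So they are equal, and $A_B\sigma=\exp(h\nabla)\circ\tau_\eta$ on $K_m^d$. The line $K_my$ is closed, and it is stable under $\tau_\eta$ and $\nabla$. Hence it is stable under $A_B\sigma$.
\end{proof}

\section{Proof of necessity}\label{sec:nec}

In this section $F$ is $\sigma$-closed. Then $k$ is $\tau$-closed. Indeed, let $a\in F$ be a $\sigma$-zero of $f\in k[t,\tau]$, where $f_0\ne0$. If $\ord a\ne0$, the non-zero terms $f_iN_i(a)$ have distinct orders and cannot sum to zero. So $\ord a=0$, and $\bar a$ is a $\tau$-zero of $f$.

\begin{proposition}\label{nonint}
One of $\lambda$, $1/\lambda$ is an integer.
\end{proposition}

\begin{proof}
Otherwise, by Lemma \ref{permanence}, we may assume that $\lambda>1$ and that $\lambda$ has denominator $b>1$. Put $\epsilon_1=x^{1/b}$ and $\epsilon_2=x^{1+1/b}$. The module with matrix $\left(\begin{smallmatrix}1&\epsilon_1\\ \epsilon_2&1\end{smallmatrix}\right)$ has a stable line, spanned either by $(y,1)$ with $\ord y\ge0$ or by $(1,y)$ with $\ord y>0$. Stability means that
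\begin{equation}\label{mob}
y-\sigma(y)+\epsilon_jy\sigma(y)=\epsilon_i,
\end{equation}
where $(i,j)=(1,2)$ in the first case and $(i,j)=(2,1)$ in the second. In the first case, $\tau(\bar y)=\bar y$ and $\ord(y-\bar y)=\ord(y-\sigma(y))=1/b$. In the second, $\ord y=1+1/b$. By Lemma \ref{levels}, in both cases $K(y)=K_n$ with $b\mid n$.

Now $\sigma(K)=k((x^\lambda))\subseteq K_n$, and \eqref{mob} gives $\sigma(y)=(y-\epsilon_i)/(1-\epsilon_jy)\in K_n$. Hence $k((x^{\lambda/n}))=\sigma(K(y))\subseteq K_n$. So $\lambda$ is an integer, a contradiction.
\end{proof}

From now on $\lambda=1$.

\subsection{Cyclic systems}

\begin{lemma}\label{cycle}
Let $n\ge2$. For $i\in\Z/n\Z$, let $a_i\in k^\times$, and let $\epsilon_i\in F^\times$ have leading term $h_ix^{q_i}$. Put $b_i=\alpha_{q_i}a_{i+1}/a_i$. Suppose that $\sum q_i>0$ and that $h_i\notin(b_i\tau-1)k$ for all $i$. Then there are $z_i\in F^\times$ with $\prod z_i=1$, and elements $\mu,\mu_i$ of order $0$, such that for all $i$ we have $\eta_i:=\epsilon_i/z_i\in\frm$, $\mu_i\equiv\mu$, and
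\begin{equation}\label{cyc}
\frac{\mu_{i+1}}{\mu_i}=\frac{a_{i+1}}{a_i}\cdot\frac{\sigma(z_i)}{z_i},\qquad\mu=\mu_{i+1}+\mu_i\eta_i.
\end{equation}
\end{lemma}

\begin{proof}
Define $\Phi$ on a basis $(v_i)$ of $F^n$ by $\Phi v_i=a_i(v_i+\epsilon_iv_{i+1})$. The determinant is $(1\pm\prod\epsilon_i)\prod a_i\ne0$, so there is a stable line. Thus for some $\mu\in F^\times$ and some $y_i$, not all zero,
$$a_{i+1}\sigma(y_{i+1})+a_i\epsilon_i\sigma(y_i)=\mu y_{i+1}.$$
If $y_{i+1}=0$ then $y_i=0$, so no $y_i$ vanishes. Put $z_i=y_{i+1}/y_i$ and $\mu_i=a_i\sigma(y_i)/y_i$. Then $\ord\mu_i=0$ and \eqref{cyc} holds.

Since $\sum\ord\eta_i=\sum q_i>0$, some $\eta_i$ lies in $\frm$. Suppose that $\eta_{i-1}\in\frm$. Then $\mu\equiv\mu_i$, so $\ord\mu=0$ and $\ord\eta_i\ge0$. If $\ord\eta_i=0$, then $z_i$ has a leading term $cx^{q_i}$. Reducing $\mu/\mu_i=\mu_{i+1}/\mu_i+\eta_i$ modulo $\frm$ gives $c=b_i\tau(c)+h_i$, contrary to the assumption on $h_i$. So $\eta_i\in\frm$, and the lemma follows by going around the cycle.
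\end{proof}

\begin{lemma}\label{image}
Every resonant class equals $\chi(w)$ for some $w>0$.
\end{lemma}

\begin{proof}
Let $s_1\cdots s_n=\chi(q)$ with $s_i\in S$ and $q>0$. Squaring if necessary, assume that $n\ge2$. Choose representatives $b_i$ of $s_i$ with $\prod b_i=\alpha_q$, and then $a_i$ with $b_i=\alpha_{q/n}a_{i+1}/a_i$. Apply Lemma \ref{cycle} to $\epsilon_i=h_ix^{q/n}$, where $h_i\notin(b_i\tau-1)k$. The first equation of \eqref{cyc} gives $1=[a_{i+1}/a_i]\chi(\ord z_i)$. Hence $s_i=\chi(q/n-\ord z_i)=\chi(\ord\eta_i)$.
\end{proof}

Call a non-zero series \textbf{essential} if its leading term $cx^q$ satisfies $c\notin(\alpha_q\tau-1)k$. Essential series of order $q$ exist if and only if $\chi(q)\in S$. Let
$$\Gamma=\{z\in F^\times:\sigma(z)/z\equiv1\}.$$
A series with leading term $cx^r$ lies in $\Gamma$ if and only if $\alpha_r\tau(c)=c$. So $\ord\Gamma=\ker\chi$, and the elements of $\Gamma$ of order $0$ have constant terms in $C$. For such a leading term we also have $c\cdot(\alpha_q\tau-1)(y)=(\alpha_{q+r}\tau-1)(cy)$. Therefore multiplication by $\Gamma$ preserves essential series.

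For the rest of this subsection, \emph{assume that $\chi$ is injective or that $\chr k=0$}. Put $\kappa=\infty$ if $\chi$ is injective, and $\kappa=1$ otherwise.

\begin{lemma}\label{tangent}
An essential series of order less than $\kappa$ is neither of the form $\sigma(y)-y$ with $y\in\frm$, nor of the form $\sigma(z)/z-1$ with $z\in\Gamma$.
\end{lemma}

\begin{proof}
Let $0\neq y=\sum y_qx^q\in\frm$. If $\chi$ is injective, then $\alpha_q\tau-1$ is injective for $q\ne0$. So the leading term of $\sigma(y)-y$ is $(\alpha_q\tau-1)(y_q)x^q$ with $q=\ord y$. If $\chr k=0$, then \eqref{normal} and the binomial series give $\sigma(x^q)\in\alpha_qx^q(1+xk[[x]])$ for all $q$. So for $q<1$ the coefficient of $x^q$ in $\sigma(y)-y$ is $(\alpha_q\tau-1)(y_q)$. This proves the first claim.

Write $z=z_0(1+y)$, where $z_0\in\Gamma$ is a monomial and $y\in\frm$. Then $\ord(\sigma(z_0)/z_0-1)\ge\kappa$; in the injective case this is because $z_0\in C$. Hence, if $\sigma(z)/z-1$ has order less than $\kappa$, it has the same leading term as $\sigma(y)-y$.
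\end{proof}

\begin{lemma}\label{equal}
Let $\epsilon_1,\dots,\epsilon_n$ be essential, $n\ge2$, and suppose that $r=\frac1n\sum\ord\epsilon_i$ satisfies $0<r<\kappa$. Then there are $z_i\in\Gamma$ such that all $\epsilon_i/z_i$ have order $r$, and their leading coefficients have the same image in $H(\alpha_r)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{cycle} with all $a_i=1$. Then $z_i\in\Gamma$, the $\eta_i$ are essential, and \eqref{cyc} gives
$$\frac{\sigma(z_i)}{z_i}-1=\frac{\mu_{i-1}}{\mu_i}\eta_{i-1}-\eta_i.$$
Let $r'=\min_i\ord\eta_i\le r$, and let $c_i$ be the coefficient of $x^{r'}$ in $\eta_i$. By Lemma \ref{tangent}, $c_{i-1}-c_i\in(\alpha_{r'}\tau-1)k$. So all $c_i$ have the same image in $H(\alpha_{r'})$. This image is non-zero, because some $\eta_i$ is essential of order $r'$. Hence all $\eta_i$ have order $r'$, and $r'=r$.
\end{proof}

\begin{proposition}\label{tame}
If $\rho\ge1$, and $\chi$ is injective or $\chr k=0$, then (c) holds.
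\end{proposition}

\begin{proof}
By Lemma \ref{image}, all resonant classes lie in $\chi(\Q_{>0})$, and there is an essential series $\epsilon$.

\emph{The map $\chi$ is injective or trivial.} Suppose that it is not injective, and take $z\in\Gamma$ of order $\nu>0$. For every large $n$ there are two consecutive integers $j$ with $0<\ord\epsilon+j\nu/n<1$. For both of them, Lemma \ref{equal} applied to the $n$ series $\epsilon,\dots,\epsilon,\epsilon z^j$ gives $j\nu/n=-\ord z_1\in\ker\chi$. Thus $\nu/n\in\ker\chi$ for all large $n$, and $\chi$ is trivial.

\emph{We have $\rho=1$.} If $\chi$ is injective, apply Lemma \ref{equal} to any two essential series of positive order. Here $z_1,z_2$ have order $0$ and constant terms in $C$. So the two series have the same order $r$, and their leading coefficients are $C$-proportional in $H(\alpha_r)$. Hence $\rho=1$. If $\chi$ is trivial, the only resonant class is $1$. Apply Lemma \ref{equal} to any two essential series of order $\frac12$. Again $z_1,z_2$ have order $0$, and we get $\rho=\dim_CH(\alpha_{1/2})=1$.

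\emph{The field $C$ is algebraically closed.} In both cases we can choose $\epsilon$ with $0<\ord\epsilon<\kappa$. Let $B\in M_d(C)$. There are $0\ne y\in F^d$ and $\mu\in F$ with $(I+\epsilon B)\sigma(y)=\mu y$. Scale $y$ so that all entries have non-negative order and one of them is $1$. Then $\mu\equiv1$ and $\bar y\in C^d$. After a change of basis over $C$ and another scaling, $y=(1,y_2,\dots,y_d)$ with $y_i\in\frm$. The first coordinate gives $\ord(\mu-1)\ge\ord\epsilon$, and then the others give
$$\sigma(y_i)-y_i\in-B_{i1}\epsilon+\epsilon\frm\qquad(i\ge2).$$
If $B_{i1}\ne0$, this series is essential, contrary to Lemma \ref{tangent}. So every square matrix over $C$ has an eigenvector over $C$.
\end{proof}

\subsection{Positive characteristic}

The proof of Lemma \ref{tangent} does not extend to a non-injective $\chi$ in characteristic $p$, since the order of $\sigma(x^q)/(\alpha_qx^q)-1$ is divided by $p$ when $q$ is. The following proposition excludes this case, and so completes the proof of Theorem \ref{main}.

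\begin{proposition}\label{wild}
If $\chr k=p>0$ and $\rho\ge1$, then $\chi$ is injective.
\end{proposition}

\begin{proof}
Suppose not. By Lemma \ref{image}, $\chi(w)\in S$ for some $w>0$. Rescale so that $w\in\Z$, and then rescale by $4p+1$. As this number is prime to $p$, the binomial series gives $\sigma(x)\in\alpha_1x(1+x^{4p+1}k[[x]])$ in the new variable.

\emph{Step 1: removing $\alpha_1$.} The class $\chi(1)$ has finite order $N$; write $\alpha_1^N=\tau(c)/c$. Extend $\tau$ to $\Lambda=k[T]/(T^N-c)$ by $\tau(T)=\alpha_1T$. The lines $kT^i$, $0\le i<N$, are pairwise non-isomorphic $\tau$-modules, so every stable subspace of $\Lambda$ is a sum of some of them. The nilradical is stable and contains no unit, so it is zero. Thus $\Lambda$ is a finite product of fields, all of them stable under some $\tau^m$, $m\geq1$.

On the summand $kT^w$, the map $\tau-1$ acts as $\alpha_w\tau-1$. So $\tau-1$ is not surjective on $\Lambda$, and hence $\tau^m-1$ is not surjective on one of the factors $k'$. Replace $k$, $F$, $\sigma$ by $k'$, $k'\otimes_kF=k'((x^*))$, $\tau^m\otimes\sigma^m$, and put $\xi=x/T$. By Lemma \ref{permanence}, $F$ is still $\sigma$-closed. All $K_n$ are still $\sigma$-stable, and now
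$$K=k((\xi)),\qquad\sigma(\xi)\in\xi(1+\xi^{4p+1}k[[\xi]]),\qquad\text{and there is }h\in k\setminus(\tau-1)k.$$

\emph{Step 2: an Artin--Schreier extension.} Let $E=K(\theta)$ with $\theta^p-\theta=1/\xi$. Then $E=k((\pi))$ with $\pi=1/\theta$, and $E/K$ is cyclic of degree $p$, with generator $g\colon\theta\mapsto\theta+1$. The element $e=\sigma(1/\xi)-1/\xi$ lies in $\xi^{4p}k[[\xi]]$. Extend $\sigma$ to $E$ by
$$\sigma(\theta)=\theta-(e+e^p+e^{p^2}+\cdots).$$
This extension commutes with $g$, and $\sigma(\pi)/\pi\equiv1\pmod{\pi^{2p+4}}$. By Lemma \ref{levels}, $F$ contains no separable extension of $K$ of degree $p$. So $EF=E\otimes_KF$ is a field, on which $\sigma$ and $g$ act and commute.

For any $u\in E^\times$, the $\sigma$-module $(EF,u\sigma)$ over $F$ has a stable line. That is, $u=\mu z/\sigma(z)$ for some $\mu\in F^\times$ and $z\in(EF)^\times$. Since $g$ fixes $\mu$, we get $g(u)/u=\sigma(z')/z'$ with $z'=z/g(z)$. We apply this to $u=1+h\pi^{ip+1}$ for $i=1,2$. As $g(\pi)=\pi/(1+\pi)$, we obtain $u_1,u_2\in E$ and $z_1,z_2\in(EF)^\times$ with
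$$u_i=\frac{\sigma(z_i)}{z_i}=1-h\pi^{ip+2}+\text{terms of higher order}.$$

\emph{Step 3: if $u_1^au_2^b=\sigma(z)/z$ with $z\in E^\times$ and $a,b\in\Z$, then $p$ divides $a$ and $b$.} Put $n=p+2$, and let $\tau_\pi$ act coefficientwise on $k((\pi))$. Then $\sigma(z)/z\equiv\tau_\pi(z)/z\pmod{\pi^{2n}}$. This quotient is $1$ modulo $\pi^n$, so the first $n$ coefficients of $z$ lie in $C$. Write $z=z_0(1+y)$ with $z_0\in C((\pi))$ and $y\in\pi^nk[[\pi]]$. Then
$$u_1^au_2^b\equiv1+\tau_\pi(y)-y\pmod{\pi^{2n}}.$$
The coefficient of $\pi^{p+2}$ gives $ah\in(\tau-1)k$, so $p\mid a$. Hence $u_1^a\equiv1\pmod{\pi^{2n}}$. The coefficient of $\pi^{2p+2}$ now gives $bh\in(\tau-1)k$, so $p\mid b$.

\emph{Step 4: the contradiction.} The $z_i$ lie in $EK_{lp^r}$ for some $r$ and some $l$ prime to $p$. Their norms $y_i$ to $EK_{p^r}$ satisfy $\sigma(y_i)=u_i^ly_i$. The extension $EK_{p^r}/E$ is simple and purely inseparable, so its intermediate fields form a chain. Thus $y_j\in E(y_i)$, where $(i,j)$ is $(1,2)$ or $(2,1)$. Write $y_j=\sum_a c_ay_i^a$ with $c_a\in E$ and $0\le a<[E(y_i):E]$. Applying $\sigma$ and comparing coefficients, we find $\sigma(c_a)u_i^{la}=u_j^lc_a$. For an index with $c_a\ne0$ this says that $u_j^lu_i^{-la}=\sigma(c_a)/c_a$. Since $p\nmid l$, this contradicts Step 3.
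\end{proof}

\section{Examples and the question of Paran and Vo}\label{sec:final}

\begin{remark}\label{examples}
Here are three applications of Theorem \ref{main} with $\tau\ne\id$ and $\lambda=1$.

(1) Let $k=\bar\F_p$, with $\tau$ the Frobenius map. Then $k$ is $\tau$-closed and $S=\emptyset$. So $F$ is $\sigma$-closed for every $\sigma$ extending $\tau$ with $\lambda=1$, although $F$ is not algebraically closed.

(2) Let $k=\C((y^*))$ and $\tau(y^q)=\beta^qy^q$, with $\beta>0$ and $\beta\ne1$. Then $k$ is $\tau$-closed and $C=\C$. If $a\in k^\times$ has non-zero $y$-adic order, a geometric series inverts $a\tau-1$. Otherwise $[a]$ is represented by a complex number $a_0$, and $a_0\tau-1$ multiplies $y^q$ by $a_0\beta^q-1$. Hence $S=\{1\}$ and $\dim_CH(1)=1$. Now let $\sigma(x^q)=\alpha^qx^q$ with $\alpha>0$. Condition (c) holds if $\alpha\in\beta^\Q$, and (b) holds otherwise. So the iterated Puiseux field $\C((y^*))((x^*))$ is $\sigma$-closed.

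(3) Let $k=\C((y^*))$ and $\tau(y^q)=y^{2q}$, and let $\sigma$ fix all $x^q$. The field $k$ is algebraically closed and $\tau$-closed. The two functionals sending $\sum f_qy^q$ to $f_0$ and to $\sum_{j\in\Z}f_{-2^j}$ are independent and vanish on $(\tau-1)k$. So $\rho\ge2$, and $F$ is not $\sigma$-closed.
\end{remark}

\begin{remark}
Theorem \ref{main} does not cover automorphisms with $\sigma(k)\ne k$, and for these the leading terms no longer decide the matter. Let $k$ be the algebraic closure of $\C(z)$, let $D=d/dz$ act coefficientwise on $F$, and let $\sigma=\exp(xD)$. Like the identity, $\sigma$ fixes the leading term of every series. Put $\nabla=D+\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$. A line in $F^2$ stable under $\Phi=\exp(x\nabla)$ is stable under $\log\Phi=x\nabla$. Its reduction modulo $\frm$ gives a solution $u\in k$ of $u'+z=u^2$. This is the Riccati form of Airy's equation, which is well known to have no algebraic solution. So $F$ is not $\sigma$-closed.
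\end{remark}

\begin{proof}[Proof of Theorem \ref{question}]
Let $E$ be a field with prime field $E_0$. If $E$ is not algebraically closed, the identity will do, so assume that it is. Put $\ell=3$ in characteristic $0$. In characteristic $p$, let $\ell$ be an odd prime factor of $p^2+1$. One exists because $p^2+1>2$ is not divisible by $4$, and $p$ has order $4$ modulo $\ell$. In both cases a primitive $\ell$-th root of unity $\zeta\in E$ has even degree over $E_0$.

Let $\mathcal T$ be a transcendence basis of $E/E_0$. The profinite group $\operatorname{Aut}(E/E_0(\mathcal T))$ maps onto $\operatorname{Gal}(E_0(\zeta)/E_0)$. So a Sylow pro-$2$ subgroup of it contains an element $\sigma$ with $\sigma(\zeta)\ne\zeta$. Every $\sigma$-orbit in $E$ is finite, of size a power of $2$.

Suppose that $f=1+t+\dots+t^{\ell-1}$ has a $\sigma$-zero $a$. Then $a$ is also a $\sigma$-zero of $(t-1)f=t^\ell-1$, so $N_\ell(a)=1$. Applying $\sigma$ and dividing gives $\sigma^\ell(a)=a$. As $\ell$ is odd, $\sigma(a)=a$. Hence $1+a+\dots+a^{\ell-1}=0$, so $a$ is a primitive $\ell$-th root of unity fixed by $\sigma$. This contradicts $\sigma(\zeta)\ne\zeta$.
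\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar22} M. Aryapoor, Algebraically closed $\sigma$-fields, arXiv:2206.06042.

\bibitem{AvdD09} S. Azgin and L. van den Dries, Equivalence of valued fields with valuation preserving automorphism, arXiv:0902.0422.

\bibitem{CF98} G. Chen and A. Fahim, Formal reduction of linear difference systems, Pacific J. Math. 182 (1998), 37--54.

\bibitem{dSG20} E. de Shalit and J. Guti\'errez, On the structure of certain $\Gamma$-difference modules, arXiv:2012.12353.

\bibitem{DV09} L. Di Vizio, Local analytic classification of $q$-difference equations with $|q|=1$, J. Noncommut. Geom. 3 (2009), 125--149.

\bibitem{FP25} C. Faverjon and M. Poulet, Computing basis of solutions of any Mahler equation, arXiv:2511.18877.

\bibitem{LL88} T. Y. Lam and A. Leroy, Vandermonde and Wronskian matrices over division rings, J. Algebra 119 (1988), 308--336.

\bibitem{Le75} A. H. M. Levelt, Jordan decomposition for a class of singular differential operators, Ark. Mat. 13 (1975), 1--27.

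\bibitem{MY26} J. Muller and C.-F. Yu, Twisted Gelfand--Ponomarev modules, arXiv:2603.12116.

\bibitem{Ore33} O. Ore, On a special class of polynomials, Trans. Amer. Math. Soc. 35 (1933), 559--584.

\bibitem{PV23} E. Paran and T. N. Vo, A skew Newton--Puiseux theorem, arXiv:2311.17544.

\bibitem{Pr83} C. Praagman, The formal classification of linear difference operators, Indag. Math. 45 (1983), 249--261.

\bibitem{vdPS03} M. van der Put and M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003.

\bibitem{Ro18} J. Roques, On the algebraic relations between Mahler functions, Trans. Amer. Math. Soc. 370 (2018), 321--355.

\bibitem{Sa04} J. Sauloy, La filtration canonique par les pentes d'un module aux $q$-diff\'erences et le gradu\'e associ\'e, Ann. Inst. Fourier 54 (2004), 181--210.

\bibitem{Sm77} K. Smith, Algebraically closed noncommutative polynomial rings, Comm. Algebra 5 (1977), 331--346.

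\end{thebibliography}

\end{document}
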